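\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathscr F}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title[Multipliers and translations]{Fourier Multipliers and Generalized Translations in the $(k,a)$-generalized Laguerre setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract:}
We prove a H\"ormander--Mikhlin theorem for non-radial multipliers of the $(k,a)$-generalized Fourier transform on $\R^n$, $n\ge2$. It holds for every $a>0$, every finite reflection group, every multiplicity $k\geq0$ and every $1<p<\infty$, with the optimal threshold of H\"older smoothness. The endpoint theory depends on the arithmetic of $a$. The Riesz multipliers are of weak type $(1,1)$ if and only if $2/a$ is an integer, and for all other $a$ no nontrivial generalized translation is bounded on $L^1$. In a range of parameters that includes all root systems and multiplicities when $n\ge3$ and $a<2/5$, the translations are uniformly bounded on $L^p$ for $1<p\le2$, and on $L^1$ exactly when $2/a$ is an integer.

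\vspace{0.2cm} {\bf Keywords:} $(k,a)$-generalized Fourier transform, multiplier theorem, generalized translation, transference.}

\section{Introduction}

The $(k,a)$-generalized Fourier transform $\F=\F_{k,a}$ of Ben Sa\"id, Kobayashi and {\O}rsted \cite{BKO} depends on a root system $\mathcal R\subset\R^n$ with reflection group $G$, a multiplicity function $k\ge0$, and a number $a>0$. It is a unitary operator on $L^2(dw_{k,a})$, where
\[
dw_{k,a}(x)=\|x\|^{a-2}\prod_{\alpha\in\mathcal R_+}|\langle\alpha,x\rangle|^{2k(\alpha)}\,dx,
\]
and it turns $\mathfrak L=\|x\|^{2-a}\Delta_k$ into multiplication by $-\|\xi\|^a$. Here $\Delta_k$ is the Dunkl Laplacian, and the case $a=2$ gives the Dunkl transform. We write $B(x,\xi)$ for the kernel of $\F$, normalized by $B(0,\xi)=1$. Two basic problems are the $L^p$-boundedness of the multiplier operators and of the generalized translations,
\[
T_mf=\F^{-1}(m\F f)\qquad\text{and}\qquad\tau_yf=\F^{-1}\bigl(B(y,\cdot)\F f\bigr).
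\]

For $a=2$, a non-radial multiplier theorem was obtained by Dziuba\'nski and Hejna \cite{DH}. The required smoothness was lowered to half the homogeneous dimension by Bui \cite{Bui}, and with $L^2$-Sobolev norms by Chang, Li, Wen and Wu \cite{CLWW}. For other $a$, Kumar and Ruzhansky \cite{KR} derived $L^p$--$L^q$ multiplier bounds from size conditions on $m$. Translations have been studied in dimension one \cite{Amri,BNS}, and on radial functions when $a=1$ \cite{BD}.

Recently, Shi, Han and Liu \cite{SHL} proved Gaussian bounds for $e^{t\mathfrak L}$ for all parameters. They also developed a Calder\'on--Zygmund theory, including a $T1$ theorem. Heat kernel bounds give access to functions of $\mathfrak L$, that is, to radial multipliers. To our knowledge, no Mikhlin-type theorem for non-radial $m$ was known when $n\geq2$ and $a\ne2$, and it was not known whether such $T_m$ are Calder\'on--Zygmund operators. We prove the multiplier theorem for all parameters, and show that for most $a$ it lies outside Calder\'on--Zygmund theory.

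Throughout the paper $n\ge2$. We need four dimensions:
\begin{gather*}
N=n+2\sum_{\alpha\in\mathcal R_+}k(\alpha),\qquad
N_*=n+2\max_{x\ne0}\sum_{\alpha\in\mathcal R_+,\ \alpha\perp x}k(\alpha),\\
D=2+\frac2a(N-2),\qquad Q=\max\{D,N_*\}.
\end{gather*}
The number $D$ is the homogeneous dimension $n_{k,a}$ of \cite{SHL}, and $Q=D$ when $a\le2$. With $C^s$ denoting the H\"older space, put
\[
\|m\|_{(s)}=\sup_{t>0}\|m(t\,\cdot)\|_{C^s(\{1\le\|\xi\|\le2\})}.
\]

\begin{theorem}\label{thm:mult}
Let $a>0$, $k\ge0$ and $1<p<\infty$. If $s>Q|1/p-1/2|$, then
\begin{equation}\label{eq:main}
\|T_mf\|_p\le C\|m\|_{(s)}\|f\|_p .
\end{equation}
This estimate fails if $0<s<Q|1/p-1/2|$.
\end{theorem}

No symmetry of $m$ or $f$ is assumed. In particular, the Riesz multipliers $\xi_j/\|\xi\|$ are bounded on every $L^p$, $1<p<\infty$. At $p=1$ there is a dichotomy.

\begin{theorem}\label{thm:end}
\textup{(i)} Let $s>Q/2$. If $2/a\in\N$, or if $m$ is radial, then $T_m$ is of weak type $(1,1)$ with norm at most $C\|m\|_{(s)}$.

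\textup{(ii)} If $2/a\notin\N$, then none of the operators $T_{\xi_j/\|\xi\|}$ is of weak type $(1,1)$. If in addition $n\ge3$, then every bounded continuous $m$ on $\R^n\setminus\{0\}$ for which $T_m$ is bounded on $L^1$ is radial.
\end{theorem}

The $(k,a)$-Calder\'on--Zygmund operators of \cite{SHL} are of weak type $(1,1)$ by \cite[Theorem~1.4]{SHL}. So the Riesz multipliers do not belong to that class when $2/a\notin\N$.

We turn to translations. Since $B(y,\cdot)$ need not be bounded, $\tau_y$ is initially defined on the $L^2$ functions whose transform has compact support.

\begin{theorem}\label{thm:trans}
\textup{(i)} If $2/a\notin\N$ and $y\ne0$, then $\tau_y$ is bounded neither on $L^1$ nor on $L^\infty$.

\textup{(ii)} Suppose that
\begin{equation}\label{eq:range}
D>N_*+2\min\{N-1,N_*\}.
\end{equation}
Then $\sup_y\|\tau_y\|_{p\to p}<\infty$ for $1<p\le2$. If also $2/a\in\N$, this holds for all $1\le p\le\infty$.
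\end{theorem}

For these $p$, the convolution $f*g=\int f(y)\tau_yg\,dw_{k,a}(y)$ satisfies Young's inequality $\|f*g\|_p\le C\|f\|_1\|g\|_p$. Condition \eqref{eq:range} holds whenever $(2/a-3)(N-2)>2$. Thus, for $n\ge3$ and $a<2/5$, the translations are bounded on $L^1$ if and only if $2/a\in\N$, whatever the root system and multiplicity. The condition also covers some cases with $a=1$, such as $H_3$ with $k>1/6$ and $E_8$ with $k\ge1/10$. We do not settle the integer cases outside \eqref{eq:range}. For $a=2$, the upper bounds in Theorems~\ref{thm:mult} and~\ref{thm:end} already follow from \cite{CLWW} and interpolation.

The dichotomy has a geometric source. Near a generic point $x$, the operator $T_m$ behaves like a Euclidean multiplier $m\circ\Theta$, where $\Theta$ multiplies the angle with the direction of $x$ by $2/a$. Unless $2/a$ is an integer, $\Theta$ is discontinuous along the opposite ray, and $T_m$ is then a two-parameter singular integral. We therefore decompose both the total frequency and the angular frequency. The main step is Lemma~\ref{lem:angular}. It localizes each piece in the angular variable by approximating it with iterated commutators of the spherical Dunkl Laplacian, which are local up to reflections.

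Section~\ref{sec:pre} collects the preliminaries, and Section~\ref{sec:ker} contains the kernel estimates. The positive parts of Theorems~\ref{thm:mult} and~\ref{thm:end} are proved in Section~\ref{sec:mult}. Section~\ref{sec:neg} derives all the negative statements from a transference principle. Section~\ref{sec:trans} proves Theorem~\ref{thm:trans}(ii).

\subsection{Notation}
\begin{itemize}
\item $\N=\{1,2,\dots\}$, $b=2/a$ and $\kappa=(N-2)/2$. The unit sphere is $S$.
\item $A\lesssim A'$ means $A\le CA'$, where $C$ depends only on $\mathcal R,k,a$ and the exponents involved. Estimates containing $K$ hold for every large integer $K$. Unlabelled operator norms are taken on $L^2$.
\item We fix an even $\phi\in C_c^\infty((-2,2))$ that equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$, and put $\psi(r)=\phi(r)-\phi(2r)$. We also fix $\widetilde\psi\in C_c^\infty((1/4,4))$ with $0\le\widetilde\psi\le1$ and $\widetilde\psi=1$ on $[1/2,2]$.
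\item Sums over $\lambda$ run over $2^{\mathbb Z}$. Sums over $L$, $R$ and $\Lambda$ run over $\{1,2,4,\dots\}$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Coordinates and spherical harmonics}
As in \cite{SHL}, we replace the space variable $x$ by $\widehat x=b\|x\|^{a/2-1}x$. We then drop the hat and write $x=\rho\omega$ with $\omega\in S$. In the frequency variable we write $\xi=r^b\eta$ with $\eta\in S$. Up to constant factors, the two measures become
\[
dw=\rho^{D-1}d\rho\,d\sigma(\omega)\qquad\text{and}\qquad r^{D-1}dr\,d\sigma(\eta),
\]
where $\sigma$ is the probability measure on $S$ with density proportional to the Dunkl weight.

Let $d(x,z)=\min_{g\in G}\|x-gz\|$. We denote the closed $d$-balls of $\R^n$ and of $S$ by $O(x,h)$ and $O_S(\omega,\delta)$. For $\delta\le2$ one has the standard estimate
\[
\sigma(O_S(\omega,\delta))\asymp\delta^{n-1}\prod_{\alpha\in\mathcal R_+}(|\langle\alpha,\omega\rangle|+\delta)^{2k(\alpha)}.
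\]
For a small fixed $c>0$, the roots with $|\langle\alpha,\omega\rangle|<c$ never span $\R^n$. Hence
\begin{equation}\label{eq:doubling}
\sigma(O_S(\omega,t\delta))\lesssim t^{N_*-1}\sigma(O_S(\omega,\delta)),\qquad t\ge1 .
\end{equation}
In particular, $\sigma(O_S(\omega,\delta))\gtrsim\delta^{N_*-1}$ for $\delta\le2$.

Let $\mathcal H_\ell\subset L^2(\sigma)$ be the space of $k$-spherical harmonics of degree $\ell$; see \cite{DunklXu}. We write $\Pi_\ell$ for the orthogonal projection onto it, and $\Pi_\ell(\omega,\eta)$ for the kernel of this projection, which is real. The sum $\bigoplus_{\ell\le M}\mathcal H_\ell$ is the space of spherical polynomials of degree at most $M$. Therefore $\Pi_{\ell'}v\Pi_\ell=0$ if $v$ is a polynomial of degree less than $|\ell-\ell'|$. Put
\[
\mu_\ell=\ell+\kappa,\qquad\nu_\ell=b\mu_\ell,\qquad\mu=\sum_\ell\mu_\ell\Pi_\ell .
\]
Then $\nu_0=D/2-1$ and $\mu^2=\kappa^2-\Delta_{k,S}$, where $\Delta_{k,S}$ is the spherical part of $\Delta_k$. The operator $\mu^2$ preserves $C^\infty(S)$. It is \emph{$G$-local}, meaning that the support of $\mu^2g$ lies in the $G$-orbit of the support of $g$.

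By parity, multiplication by $\omega_j$ splits as $\omega_j^++\omega_j^-$, where $\omega_j^\pm\mathcal H_\ell\subset\mathcal H_{\ell\pm1}$. Since $(\mu\pm1)^2-\mu^2=1\pm2\mu$,
\begin{equation}\label{eq:pm}
2(\omega_j^+-\omega_j^-)\mu=[\mu^2,\omega_j]-\omega_j .
\end{equation}

We shall use a theorem of Dai \cite[Section~3]{Dai}. For a doubling weight on $S$ and a spherical polynomial $Y$ of degree at most $M$, the function $\omega\mapsto\sup_{\|\eta-\omega\|\le1/M}|Y(\eta)|$ has weighted $L^2$ norm at most $C\|Y\|_2$. It follows that
\begin{equation}\label{eq:chr}
\sum_{\ell\le M}\Pi_\ell(\omega,\omega)\lesssim\sigma(O_S(\omega,1/M))^{-1}\lesssim M^{N_*-1},\qquad M\ge1.
\end{equation}

\subsection{The $(k,a)$-generalized Fourier transform}
Let $H_\nu v(r)=\int_0^\infty v(\rho)J_\nu(r\rho)\rho\,d\rho$. In our coordinates, the Bochner identity and the kernel expansion of \cite[Sections~4 and~5]{BKO} read
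\begin{gather}
\F(\rho^{-\nu_0}v(\rho)Y(\omega))=e^{-i\pi b\ell/2}r^{-\nu_0}H_{\nu_\ell}v(r)\,Y(\eta),\qquad Y\in\mathcal H_\ell,\label{eq:bochner}\\
B(x,\xi)=2^{\nu_0}\Gamma(\nu_0+1)(\rho r)^{-\nu_0}\sum_{\ell\ge0}e^{-i\pi b\ell/2}J_{\nu_\ell}(\rho r)\Pi_\ell(\omega,\eta).\label{eq:B}
\end{gather}
The operator $\PP=\sqrt{-\mathfrak L}$ corresponds to multiplication by $r$, and it commutes with $\mu$.

The Mellin transform expands a function of $\rho$ in the powers $\rho^{-D/2+i\tau}$, $\tau\in\R$. The classical formula for the Mellin transform of $J_\nu$ \cite[\S13.24]{Watson} shows that $\F$ sends $\rho^{-D/2+i\tau}Y$ to $e^{i\Omega(\tau,\mu_\ell)}r^{-D/2-i\tau}Y$, where
\[
\Omega(\tau,\mu)=-\frac{\pi b}2(\mu-\kappa)+\tau\log2+2\operatorname{Im}\log\Gamma\Bigl(\frac{b\mu+1+i\tau}2\Bigr).
\]
On $\operatorname{Re}z\ge1/2$, the function $\Psi=\Gamma'/\Gamma$ satisfies $\Psi(z)=\log z+O(1/|z|)$ and $|\Psi^{(j)}(z)|\lesssim(\operatorname{Re}z)^{-j}$ for $j\geq1$. Consequently, for $\mu\ge1$ and $j\ge1$,
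\begin{equation}\label{eq:phase}
\begin{gathered}
\partial_\mu\Omega=-b\arg(\tau+ib\mu)+O(1/\mu),\\
|\partial_\mu^j\partial_\mu\Omega|+|\partial_\mu^j\partial_\tau\Omega|\lesssim\mu^{-j},
\end{gathered}
\end{equation}
uniformly in $\tau$. We also recall that, for $\nu\ge0$ and $t>0$,
\begin{equation}\label{eq:J}
|J_\nu(t)|\le\min\Bigl\{1,\frac{(t/2)^\nu}{\Gamma(\nu+1)}\Bigr\},\qquad\text{so that}\quad|J_\nu(t)|\le2^{-\nu}\ \text{ if }\nu\ge3t.
\end{equation}

\subsection{Finite propagation and polynomial approximation}
Put $c_0=\max\{1,b\}$.

\begin{lemma}\label{lem:speed}
Let $F$ be an even function whose Euclidean Fourier transform is integrable and supported in $[-h,h]$. Then $\one_EF(\PP)\one_{E'}=0$ for $E,E'\subset\R^n$ with $d(E,E')>c_0h$. Likewise, $\one_EF(\mu)\one_{E'}=0$ for $E,E'\subset S$ with $d(E,E')>h$.
\end{lemma}

\begin{proof}
The Dirichlet form $\mathcal E$ of $-\mathfrak L$ is the sum of $\int(|\partial_\rho f|^2+b^2\rho^{-2}|\nabla_Sf|^2)\,dw$ and jump terms joining points of one orbit; see \cite[Section~3]{SHL}. If $u$ is real, bounded, Lipschitz and $G$-invariant, then the jump terms of $\mathcal E(e^uf,e^{-u}f)$ do not depend on $u$. So
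\[
\operatorname{Re}\mathcal E(e^uf,e^{-u}f)\ge-c_0^2\|\nabla u\|_\infty^2\|f\|_2^2 .
\]
Davies' argument gives $\|\one_Ee^{t\mathfrak L}\one_{E'}\|\le\exp(-d(E,E')^2/4c_0^2t)$. This estimate is equivalent to propagation speed at most $c_0$ for $\cos t\PP$; see \cite{Sikora}. Fourier inversion proves the first assertion. The same proof applies on $S$, with $c_0$ replaced by $1$.
\end{proof}

Truncating the Fourier transform of the even extension, we obtain, for $F$ supported in $[1/4,4]$,
\begin{equation}\label{eq:tail}
\|\one_EF(\PP)\one_{E'}\|\lesssim\|F\|_{C^{K+2}}\,d(E,E')^{-K}.
\end{equation}

The next cutoff will absorb the growth of polynomials of high degree.

\begin{lemma}\label{lem:damp}
For $M\in\N$ there is an even integrable function $\chi_M$, with Fourier transform supported in $[-32M,32M]$, such that $0\le\chi_M\le1$ and
\[
1-\chi_M(s)\le2^{-M}\quad(|s|\le4),\qquad\chi_M(s)\le|2s|^{-M}\quad(|s|\ge8).
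\]
\end{lemma}

\begin{proof}
Convolve $\one_{[-6,6]}$ with the probability density proportional to $(\sin(16s)/16s)^{2M}$. Since $\int(\sin u/u)^{2M}du\ge2^{1-M}$, this density gives mass at most $(8h)^{-M}$ to $\{|s|>h\}$ when $h\ge1$. Take $h=2$ for the first estimate and $h=|s|/4$ for the second.
\end{proof}

We use two classical facts about polynomials on a Euclidean ball $\{\|z\|\le A\}$. By Jackson's theorem, a function $F\in C^s$ is within $CM^{-s}\|F\|_{C^s}$ of a polynomial of degree at most $M$ on the ball. By Chebyshev's inequality, a polynomial of degree at most $M$ that is bounded by $1$ on the ball is bounded by $(2\|z\|/A)^M$ outside it.

Let $\mathcal M_L$ be the class of multipliers
\[
m(\xi)=\widetilde\psi(r)q(\xi),\qquad q\text{ a polynomial},\quad\deg q\le L,\quad|q|\le1\text{ for }r\le8 .
\]
This class is closed under complex conjugation. Bernstein's inequality on lines through the origin gives $|\partial_r^jm|\lesssim L^j$. If $m$ is continuous and supported in $\{1/2\le r\le2\}$, then telescoping its best polynomial approximations gives
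\begin{equation}\label{eq:dec}
m=\sum_Lc_Lm^L,\qquad m^L\in\mathcal M_L,\qquad0\le c_L\lesssim L^{-s}\|m\|_{C^s}\quad\text{for every }s\ge0 .
\end{equation}
If $m$ is radial, averaging over $O(n)$ makes each $m^L$ radial. We write $m_\lambda(\xi)=m(\lambda^{-b}\xi)$.

\subsection{Boxes and volumes}
Let $x=\rho\omega\ne0$, $\lambda>0$, $\Lambda\in[1,\infty]$ and $R\ge1$. Put
\[
\delta_R=\frac R\Lambda+\frac{4R}{R+\lambda\rho},\qquad
E_R=E_R(x)=\{\rho'\omega':|\rho'-\rho|\le R/\lambda,\ d(\omega,\omega')\le\delta_R\}.
\]
When $\Lambda=\infty$ these boxes are comparable to balls:
\begin{equation}\label{eq:ball}
O(x,R/\lambda)\subset E_R\subset O(x,5R/\lambda).
\end{equation}
Let $\Av_Rf(x)$ be the $w$-average of $f$ over $E_R(x)$. Let $\mathscr M$ be the maximal operator over products of a radial interval and a ball $O_S$. It is dominated by the composition of the Hardy--Littlewood operators of two doubling spaces, so it is bounded on $L^p$ for $p>1$.

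\begin{lemma}\label{lem:box}
Uniformly in all parameters, and for $f,g\ge0$,
\begin{gather}
w(E_R)\lesssim R^{N_*}\Bigl(1+\frac R{1+\lambda\rho}\Bigr)^{Q-N_*}w(E_1),\label{eq:ratio}\\
\int(\Av_Rf)\,g\,dw\lesssim\int f\,\mathscr Mg\,dw.\label{eq:FS}
\end{gather}
\end{lemma}

\begin{proof}
With $t=\lambda\rho$ we have
\begin{equation}\label{eq:vol}
w(E_R)\asymp\lambda^{-D}R(R+t)^{D-1}\sigma(O_S(\omega,\delta_R)).
\end{equation}
Since $\min\{\delta_R,2\}\le\min\{R,1+t\}\,\delta_1$, estimate \eqref{eq:doubling} gives
\[
\frac{w(E_R)}{w(E_1)}\lesssim R\Bigl(1+\frac R{1+t}\Bigr)^{D-1}\min\{R,1+t\}^{N_*-1}\asymp R^{N_*}\Bigl(1+\frac R{1+t}\Bigr)^{D-N_*}.
\]
This proves \eqref{eq:ratio}.

If $z\in E_R(x)$, then the values of $\delta_R$ at $x$ and $z$ differ by a factor of at most $2$. So all such $x$ lie in one product set centered at $z$. By doubling in each factor, its measure is comparable to $w(E_R(x))$. Fubini's theorem now gives \eqref{eq:FS}.
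\end{proof}

Functions with compactly supported transform are continuous, and we always use the continuous representative. Let $\mathcal K_x\in L^2$ represent the functional
\[
f\longmapsto\bigl[\phi(\PP/4\lambda)\phi(\mu/4\Lambda)f\bigr](x),
\]
where the second factor is omitted if $\Lambda=\infty$.

\begin{lemma}\label{lem:K}
We have $\|\mathcal K_x\|_2\lesssim w(E_1)^{-1/2}$ and $\|\one_{E_R^c}\mathcal K_x\|_2\lesssim R^{-K}w(E_1)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $t=\lambda\rho$. By \eqref{eq:bochner}, evaluation at $x$ on the spectral subspace $\{r\le\lambda,\ \mu\le\Lambda\}$ has squared norm
\begin{equation}\label{eq:eval}
\lambda^D\sum_{\mu_\ell\le\Lambda}\Pi_\ell(\omega,\omega)\,t^{-D}\int_0^tJ_{\nu_\ell}(u)^2u\,du .
\end{equation}
Weber's integral \cite[\S13.31]{Watson} and the inequality $I_\nu\le I_0$ give
\[
\int_0^tJ_\nu(u)^2u\,du\le e\int_0^\infty e^{-u^2/t^2}J_\nu(u)^2u\,du=\frac{et^2}2e^{-t^2/2}I_\nu(t^2/2)\lesssim t,
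\]
uniformly in $\nu\geq0$. We use this bound when $t\ge1$ and $\nu_\ell\le3t$, and we use \eqref{eq:J} otherwise. In all cases,
\[
t^{-D}\int_0^tJ_{\nu_\ell}(u)^2u\,du\lesssim(1+t)^{1-D}\Bigl(1+\frac\ell{1+t}\Bigr)^{-K}.
\]
By \eqref{eq:chr}, \eqref{eq:doubling} and \eqref{eq:vol}, the quantity \eqref{eq:eval} is at most $C/w(E_1)$.

Replacing $(\lambda,\Lambda)$ by $(2^j\lambda,2^j\Lambda)$ increases this bound by at most $C2^{Cj}$. Hence there is a fixed $K_0$ with the following property. If $|F(r,\mu)|\le A(1+r/\lambda+\mu/\Lambda)^{-K_0}$, then $F(\PP,\mu)f$ is continuous away from the origin and
\begin{equation}\label{eq:eval2}
|F(\PP,\mu)f(x)|\lesssim A\,w(E_1)^{-1/2}\|f\|_2 .
\end{equation}
This proves the first estimate.

For the second, obtain $\phi_R$ from $\phi$ by smoothly truncating its Fourier transform to $[-R/c_0,R/c_0]$. Then $\phi-\phi_R=O(R^{-K})$ in every Schwartz seminorm. Suppose that $f$ vanishes on $E_R$. By Lemma~\ref{lem:speed} and \eqref{eq:ball}, the function $\phi_R(\mu/4\Lambda)f$ vanishes on $O(x,R/\lambda)$, so $\phi_R(\PP/4\lambda)\phi_R(\mu/4\Lambda)f$ vanishes near $x$. Now apply \eqref{eq:eval2} to the difference of the two products of cutoffs.
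\end{proof}

Take $\Lambda=\infty$ and apply H\"older's inequality on the dyadic shells $E_{2R}\setminus E_R$. For $2\le p\le\infty$ we obtain
\begin{equation}\label{eq:bern}
|\phi(\PP/4\lambda)f(x)|\lesssim w(E_1)^{-1/p}\sum_RR^{-K}\|\one_{O(x,5R/\lambda)}f\|_p .
\end{equation}
In particular, the operators $\phi(\PP/\lambda)$ are uniformly bounded on $L^\infty$, and hence on every $L^p$, $1\le p\le\infty$.

\section{Kernel estimates for multiplier operators}\label{sec:ker}

\subsection{Off-diagonal estimates}
We first localize $T_m$ in the radial variable.

\begin{lemma}\label{lem:radial}
For $m\in\mathcal M_L$, $t\ge0$ and $R>0$,
\[
\|\one_{\{\rho\ge t+R\}}T_m\one_{\{\rho\le t\}}\|+\|\one_{\{\rho\le t\}}T_m\one_{\{\rho\ge t+R\}}\|\lesssim L(L/R)^K.
\]
\end{lemma}

\begin{proof}
We may assume $R\ge L$. By taking adjoints, it suffices to treat the first term. The blocks $\Pi_{\ell'}T_m\Pi_\ell$ vanish unless $|\ell'-\ell|\le L$, and blocks with the same value of $\ell'-\ell$ are mutually orthogonal. So it is enough to bound the contribution of one block by $C(L/R)^K$.

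Conjugate by $r^{\nu_0}\F$. On the $\ell$-th sector, $\rho^2$ becomes the operator
\[
A=-\partial_r^2-r^{-1}\partial_r+\nu_\ell^2r^{-2}\quad\text{on }L^2(r\,dr;\mathcal H_\ell).
\]
Let $A'$ be the corresponding operator for $\ell'$. The block becomes multiplication by a matrix function $V(r)$, supported in $[1/4,4]$, with $\|V^{(j)}(r)\|\lesssim L^j$. Write $\ad V=A'V-VA$.

Let $u$ lie in the spectral subspace $\{A\le t^2\}$. Regard $(r,\theta)$ as polar coordinates on the planar sector $\{1/8<r<8,\ |\theta|<1\}$, and set
\[
\widetilde u=u(r)e^{i\nu_\ell\theta},\qquad\widetilde V=V(r)e^{i(\nu_{\ell'}-\nu_\ell)\theta}.
\]
Then $(-\Delta)^j\widetilde u=(A^ju)e^{i\nu_\ell\theta}$. By interior elliptic regularity and interpolation, the derivatives of $\widetilde u$ of order $j$ have $L^2$ norm at most $C(1+t)^j\|u\|$ on $\{1/4\le r\le4,\ |\theta|\le1/2\}$. The derivatives of $\widetilde V$ of order $j$ are $O(L^j)$.

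The $K$-fold commutator of $\Delta$ with $\widetilde V$ is a linear combination of terms $(\partial^\alpha\widetilde V)\partial^{\alpha'}$ with $|\alpha|+|\alpha'|=2K$ and $|\alpha'|\le K$. Therefore
\[
\|(\ad^KV)u\|\lesssim L^K(L+t)^K\|u\|,
\]
uniformly in $\ell$ and $\ell'$.

Put $X_j=\one_{\{A'\ge(t+R)^2\}}(\ad^jV)\one_{\{A\le t^2\}}$. The functions $(\ad^jV)u$ are smooth and compactly supported in $(0,\infty)$, so $A'X_j=X_{j+1}+X_jA$. It follows that $(t+R)^2\|X_j\|\le\|X_{j+1}\|+t^2\|X_j\|$. Iterating, we get
\[
\|X_0\|\lesssim\Bigl(\frac{L(L+t)}{R(R+2t)}\Bigr)^K\le(L/R)^K.\qedhere
\]
\end{proof}

In the angular variable, the scale of localization depends on the angular frequency.

\begin{lemma}\label{lem:angular}
Let $m\in\mathcal M_L$ and $\Lambda\ge128L$. If $E,E'\subset S$ and $d(E,E')\ge R/\Lambda$, then
\[
\|\one_E(\omega)\,T_m\psi(\mu/\Lambda)\,\one_{E'}(\omega)\|\lesssim L^2(L/R)^K.
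\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to the sphere.} Mellin inversion gives $m=\int_\R r^{iu}v_u(\eta)\,du$. Here $v_u$ is a spherical polynomial of degree at most $L$, and $\|v_u\|_\infty\lesssim(1+|u|/L)^{-K-2}$. After the Mellin transform in $\rho$, the operator $T_{r^{iu}v}\psi(\mu/\Lambda)$ is the shift $\tau\mapsto\tau-u$ composed with the operators
\[
W=e^{-i\Omega(\tau-u,\mu)}\,v\,e^{i\Omega(\tau,\mu)}\psi(\mu/\Lambda)
\]
on $L^2(\sigma)$. After integration in $u$, the lemma follows from the estimate
\begin{equation}\label{eq:W}
\|\one_EW\one_{E'}\|\lesssim L\Bigl(\frac{L+|u|}R\Bigr)^K,\qquad\deg v\le L,\quad\|v\|_\infty\le1,
\end{equation}
uniformly in $\tau$. Since $\|W\|\le1$, we may assume that $R/(L+|u|)$ exceeds a large constant.

\emph{Step 2: the symbol.} For $|\ell'-\ell|\le L$ put
\[
s=\frac{\mu_\ell}\Lambda,\qquad X=\frac{\mu_{\ell'}^2-\mu_\ell^2}{L\Lambda},\qquad Y=s^2 .
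\]
Note that $|X|\le2s+1$. We have $\Pi_{\ell'}W\Pi_\ell=\Phi(X,Y)\Pi_{\ell'}v\Pi_\ell$, where
\begin{gather*}
\Phi(X,Y)=\phi(X/5)\psi(\sqrt Y)\,e^{i\Omega(\tau,\Lambda\sqrt Y)-i\Omega(\tau-u,\Lambda\sqrt Y+h)},\\
h=\frac{LX}{\sqrt Y+\sqrt{Y+XL/\Lambda}} .
\end{gather*}
We regard $\Phi$ as a function on $\R^2$, supported in $\{|X|\le10,\ 1/4\le Y\le4\}$. On this set $Y+XL/\Lambda\ge1/8$, so $h/L$ has bounded derivatives of all orders. The phase of $\Phi$ equals
\[
\int_0^1(u\,\partial_\tau\Omega-h\,\partial_\mu\Omega)(\tau-tu,\Lambda\sqrt Y+th)\,dt .
\]
By \eqref{eq:phase}, each of its derivatives of positive order in $(X,Y)$ is $O(L+|u|)$. Thus $\|\Phi\|_{C^K}\lesssim(L+|u|)^K$.

\emph{Step 3: approximation.} Let $M=\lfloor R/128\rfloor$. Jackson's theorem gives a polynomial $q=\sum q_{ij}X^iY^j$ of degree at most $M$ such that, on the disc of radius $100$,
\[
|\Phi-q|\le\epsilon:=C((L+|u|)/R)^K\le1 .
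\]
If $s\le8$, then $(X,Y)$ lies in this disc. If $s\ge8$, then $\|(X,Y)\|\le2s^2$, and Chebyshev's inequality gives $|q(X,Y)|\le2s^{2M}$. Also $\Phi=0$ when $s\ge2$. Lemma~\ref{lem:damp} therefore yields
\[
|\Phi(X,Y)-q(X,Y)\chi_{2M}(s)|\le\epsilon+2\cdot4^{-M}\qquad\text{whenever }|\ell'-\ell|\le L.
\]
Let $\widetilde W$ be the operator with blocks $q(X,Y)\chi_{2M}(s)\Pi_{\ell'}v\Pi_\ell$. Summing over the $2L+1$ block diagonals, we get
\[
\|W-\widetilde W\|\le(2L+1)(\epsilon+2\cdot4^{-M}).
\]

\emph{Step 4: locality.} Consider the operator
\[
\mathcal D=\sum_{i,j}q_{ij}(L\Lambda)^{-i}\Lambda^{-2j}\,\ad_{\mu^2}^i(v)\,\mu^{2j},
\]
where $\ad_{\mu^2}$ is the commutator with $\mu^2$. Its blocks are $q(X,Y)\Pi_{\ell'}v\Pi_\ell$. Both $\mathcal D$ and its formal adjoint are $G$-local on $C^\infty(S)$. Comparing blocks, we see that
\[
\widetilde W^*g=\chi_{2M}(\mu/\Lambda)\mathcal D^*g,\qquad g\in C^\infty(S).
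\]
By Lemma~\ref{lem:speed}, this function is supported within $d$-distance $64M/\Lambda\le R/2\Lambda$ of the support of $g$. Hence $\one_E\widetilde W\one_{E'}=0$, and \eqref{eq:W} follows.
\end{proof}

When $b$ is an integer, no decomposition in $\mu$ is needed. The reason is that multiplication by $\xi_j$ then corresponds to a differential-reflection operator. For $b=1$ this is a Dunkl operator, whose locality was exploited in \cite{DH}. For $b=2$ and $k=0$ it is one of the second-order operators of \cite{KM}.

\begin{lemma}\label{lem:iso}
Let $m\in\mathcal M_L$, and suppose that $b\in\N$ or that $m$ is radial. If $d(E,E')\ge R$, then $\|\one_ET_m\one_{E'}\|\lesssim L^2(L/R)^K$.
\end{lemma}

\begin{proof}
The radial case is \eqref{eq:tail}, so let $b\in\N$. For $v\in C_c^\infty(0,\infty)$, the recurrence relations for $J_\nu$ give
\[
rH_\nu v=H_{\nu\pm1}\bigl[\rho^{-1}(\nu\mp\rho\partial_\rho)v\bigr].
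\]
Apply each identity $b$ times, and note that $\nu_{\ell\pm1}=\nu_\ell\pm b$. By \eqref{eq:bochner}, we have $\xi_j\F g=\F\mathcal B_jg$ for $g\in C_c^\infty(\R^n\setminus\{0\})$, where
\begin{gather*}
\rho^{\nu_0}\mathcal B_j\rho^{-\nu_0}=i^b\rho^{-b}\bigl[\omega_j^+Z(\mu)+\omega_j^-Z(-\mu)\bigr],\\
Z(\mu)=\prod_{h=0}^{b-1}(b\mu+2h-\rho\partial_\rho).
\end{gather*}
Write $Z(\mu)=Z_0+\mu Z_1$, where $Z_0$ and $Z_1$ are polynomials in $\mu^2$ and $\rho\partial_\rho$. The bracket equals $\omega_jZ_0+(\omega_j^+-\omega_j^-)\mu Z_1$. By \eqref{eq:pm}, the operator $\mathcal B_j$ is $G$-local and preserves $C_c^\infty(\R^n\setminus\{0\})$.

Let $m=\widetilde\psi q$ and $M=\lfloor R/128c_0\rfloor$. We may assume $M\ge bL$. Chebyshev's inequality gives $|q|\le r^M$ for $r\ge8$, so $|q\chi_M(r)|\le1$ everywhere. On test functions,
\[
T_{q\chi_M}=\chi_M(\PP)\,q(\mathcal B_1,\dots,\mathcal B_n),
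\]
and this operator moves supports by at most $R/4$. Finally, $\|T_m-T_{q\chi_M}\widetilde\psi(\PP)\|\le2^{-M}$. It remains to apply \eqref{eq:tail} to $\widetilde\psi(\PP)$.
\end{proof}

\subsection{Pointwise estimates}

\begin{proposition}\label{prop:point}
Let $m\in\mathcal M_L$ and $\lambda>0$. Let $U$ be one of the following operators:
\begin{enumerate}
\item[(A)] $U=T_{m_\lambda}\psi(\mu/\Lambda)$, with $128L\le\Lambda<\infty$;
\item[(B)] $U=T_{m_\lambda}\phi(\mu/\Lambda)$, with $\Lambda=128L$;
\item[(C)] $U=T_{m_\lambda}$, with $\Lambda=\infty$, provided that $b\in\N$ or $m$ is radial.
\end{enumerate}
Then, for every $\varepsilon>0$ and $x=\rho\omega\neq0$,
\[
|Uf(x)|\lesssim L^{N_*/2+2\varepsilon}\Bigl(1+\frac L{1+\lambda\rho}\Bigr)^{(Q-N_*)/2}\sum_RR^{-\varepsilon}\bigl(\Av_R|f|^2(x)\bigr)^{1/2}.
\]
\end{proposition}

\begin{proof}
By dilation we may take $\lambda=1$. We claim that
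\begin{equation}\label{eq:off}
\|\one_{E_R}U\one_{E_{8R}^c}\|\lesssim L^2(L/R)^K .
\end{equation}
A point outside $E_{8R}$ is separated from $E_R$ either radially by $7R$ or angularly by $7R/\Lambda$. So case (A) follows from Lemmas~\ref{lem:radial} and~\ref{lem:angular}, since $\mu$ commutes with radial cutoffs. In case (B) we may assume $R\ge256L$. Then $\delta_R\ge2$, and only Lemma~\ref{lem:radial} is needed. Case (C) follows from \eqref{eq:ball} and Lemma~\ref{lem:iso}.

The range of $U$ lies in the spectral subspace $\{r\le4,\ \mu\le4\Lambda\}$, so $Uf(x)=\langle f,U^*\mathcal K_x\rangle$. Put $L_1=L^{1+2/K}$. Since $\|U\|\le1$, Lemma~\ref{lem:K} and \eqref{eq:off} give
\[
\|U^*\mathcal K_x\|_2\lesssim w(E_1)^{-1/2},\qquad\|\one_{E_{8R}^c}U^*\mathcal K_x\|_2\lesssim(L_1/R)^Kw(E_1)^{-1/2}.
\]
Apply the Cauchy--Schwarz inequality on dyadic shells and use \eqref{eq:ratio}. With $\Gamma_R=R^{N_*/2}(1+R/(1+\rho))^{(Q-N_*)/2}$, we obtain
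\[
|Uf(x)|\lesssim\sum_R\Gamma_R\min\{1,L_1/R\}^K\bigl(\Av_R|f|^2(x)\bigr)^{1/2}.
\]
For $t\ge1$ we have $\Gamma_R\le\Gamma_{tR}\le t^{Q/2}\Gamma_R$. Hence, for large $K$,
\[
R^\varepsilon\Gamma_R\min\{1,L_1/R\}^K\le L_1^\varepsilon\Gamma_{L_1}\le L^{2\varepsilon}\Gamma_L.\qedhere
\]
\end{proof}

\section{The multiplier theorem}\label{sec:mult}

\subsection{The weak type estimate}
We follow the method of Duong and McIntosh \cite{DM}. The radial case is a variant of the spectral multiplier theorem in \cite{DOS}.

\begin{proof}[Proof of Theorem~\ref{thm:end}\textup{(i)}]
Assume $\|m\|_{(s)}\le1$, and choose $\varepsilon>0$ with $s>Q/2+2\varepsilon$. Let $m'\in\mathcal M_L$ be as in case (C), and let $g$ be supported in $O(x_0,h)$. Apply Proposition~\ref{prop:point} to $\overline{m'}$ and to bounded functions vanishing on $O(x_0,2h)$. At points of $O(x_0,h)$, the averages with $5R<\lambda h$ vanish. By duality,
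\[
\|T_{m'_\lambda}g\|_{L^1(O(x_0,2h)^c)}\lesssim L^{Q/2+2\varepsilon}(1+\lambda h)^{-\varepsilon}\|g\|_1 .
\]
After rescaling to $r\asymp1$, the multiplier $\psi(r/\lambda)(1-e^{-h^2r^2})m$ has $C^s$ norm at most $C\min\{1,(\lambda h)^2\}$. Apply \eqref{eq:dec} to it, and sum in $L$ and $\lambda$. This gives
\begin{equation}\label{eq:DM}
\|T_m(I-e^{h^2\mathfrak L})g\|_{L^1(O(x_0,2h)^c)}\lesssim\|g\|_1 .
\end{equation}

Let $f\in L^1\cap L^2$ and $t>0$. Apply the Calder\'on--Zygmund decomposition on the doubling space $\R^n/G$ to $\sum_{g\in G}|f\circ g|$. This splits $f$ into disjointly supported pieces, $f=f_0+\sum_{i\geq1}f_i$. Here $|f_0|\lesssim t$, and the other $f_i$ are supported in boundedly overlapping balls $O_i=O(x_i,h_i)$ with
\[
\|f_i\|_1\lesssim t\,w(O_i),\qquad\sum_iw(O_i)\lesssim\|f\|_1/t .
\]
By \cite[Theorem~1.1]{SHL}, the kernel of $e^{h^2\mathfrak L}$ is bounded by $Cw(O(x,h))^{-1}e^{-cd(x,z)^2/h^2}$. Thus $|\langle e^{h_i^2\mathfrak L}f_i,u\rangle|\lesssim t\int_{O_i}\mathscr M_0u\,dw$, where $\mathscr M_0$ is the maximal operator over $d$-balls. Consequently,
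\[
\Bigl\|f_0+\sum_ie^{h_i^2\mathfrak L}f_i\Bigr\|_2^2\lesssim t\|f\|_1 .
\]
We use the $L^2$ bound for $T_m$ on this function, and \eqref{eq:DM} on the remaining terms $(I-e^{h_i^2\mathfrak L})f_i$. Since $\sum_iw(O(x_i,2h_i))\lesssim\|f\|_1/t$, it follows that $w\{|T_mf|>t\}\lesssim\|f\|_1/t$.
\end{proof}

By interpolation and duality, radial multipliers with $\|m\|_{(s)}<\infty$ for some $s>Q/2$ are bounded on $L^p$, $1<p<\infty$, for every $a$.

\subsection{Boundedness on $L^p$}
The next proof is a two-parameter form of the square function argument in \cite[Chapter~IV]{Stein}.

\begin{proposition}\label{prop:Lp}
Let $2<p<\infty$ and $\varepsilon>0$. For any family $m^{(\lambda)}\in\mathcal M_L$,
\begin{equation}\label{eq:all}
\Bigl\|\sum_\lambda T_{m^{(\lambda)}_\lambda}f\Bigr\|_p\lesssim L^{Q/2+2\varepsilon}\|f\|_p .
\end{equation}
For a single $m\in\mathcal M_L$,
\begin{equation}\label{eq:one}
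\|\one_{\{\rho\ge1/2\}}T_{m_\lambda}f\|_p\lesssim L^{N_*/2+2\varepsilon}(1+L/\lambda)^{Q/2}\|f\|_p .
\end{equation}
\end{proposition}

\begin{proof}
Put $\Lambda_0=128L$, and choose a real $F\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/4,4]$. Define
\[
\begin{aligned}
U_{\lambda,\Lambda}&=T_{m^{(\lambda)}_\lambda}\psi(\mu/\Lambda),&P_\Lambda&=F(\mu/\Lambda)&&(\Lambda>\Lambda_0),\\
U_{\lambda,\Lambda_0}&=T_{m^{(\lambda)}_\lambda}\phi(\mu/\Lambda_0),&P_{\Lambda_0}&=\phi(\mu/4\Lambda_0),
\end{aligned}
\]
and let $P_{\lambda,\Lambda}=F(\PP/\lambda)P_\Lambda$. Then $\sum_{\Lambda\geq\Lambda_0}U_{\lambda,\Lambda}=T_{m^{(\lambda)}_\lambda}$. Since the multipliers change $\mu$ by at most $L$, we also have $U_{\lambda,\Lambda}=P_{\lambda,\Lambda}U_{\lambda,\Lambda}P_{\lambda,\Lambda}$.

The operators $\sum_\lambda\pm F(\PP/\lambda)$ are uniformly bounded on $L^q$, $1<q<\infty$, by the radial case. So are the operators $\sum_\Lambda\pm P_\Lambda$. Indeed, by a theorem of Dai and Xu \cite[Theorem~2.3]{DaiXu}, valid for every reflection group, $\sum c_\ell\Pi_\ell$ is bounded on $L^q(\sigma)$ if the $j$-th differences of $(c_\ell)$ are $O((1+\ell)^{-j})$ for $0\le j\le\kappa+2$. Khintchine's inequality in two independent families of signs gives
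\begin{equation}\label{eq:LP}
\Bigl\|\Bigl(\sum_{\lambda,\Lambda}|P_{\lambda,\Lambda}f|^2\Bigr)^{1/2}\Bigr\|_q\lesssim\|f\|_q,
\end{equation}
uniformly in $L$.

Let $f_{\lambda,\Lambda}=P_{\lambda,\Lambda}f$. By \eqref{eq:LP} with $q=p'$ and duality, the left side of \eqref{eq:all} is at most $C\|(\sum|U_{\lambda,\Lambda}f_{\lambda,\Lambda}|^2)^{1/2}\|_p$. For $g\ge0$, Proposition~\ref{prop:point} and \eqref{eq:FS} give
\[
\int\sum_{\lambda,\Lambda}|U_{\lambda,\Lambda}f_{\lambda,\Lambda}|^2g\,dw\lesssim L^{Q+4\varepsilon}\int\sum_{\lambda,\Lambda}|f_{\lambda,\Lambda}|^2\mathscr Mg\,dw\lesssim L^{Q+4\varepsilon}\|f\|_p^2\|g\|_{(p/2)'} .
\]
This proves \eqref{eq:all}.

For \eqref{eq:one}, repeat the argument with one value of $\lambda$, using only the operators $P_\Lambda$. They commute with $\one_{\{\rho\ge1/2\}}$, so Proposition~\ref{prop:point} is needed only at points with $\rho\ge1/2$.
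\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Since $T_m^*=T_{\overline m}$, we may assume $p\ge2$ and $\|m\|_{(s)}\le1$. Apply \eqref{eq:dec} to each function $\psi(r)m(\lambda^b\xi)$, and collect the terms with the same $L$. This gives $T_m=C\sum_LL^{-s}T^L$, where each $T^L$ is a sum as in \eqref{eq:all}. By bounded overlap of the supports, $\|T^L\|_{2\to2}\lesssim1$. Interpolate this bound with \eqref{eq:all} at a sufficiently large exponent. For any $\varepsilon>0$ we get
\[
\|T^L\|_{p\to p}\lesssim L^{Q(1/2-1/p)+\varepsilon}.
\]
The series therefore converges when $s>Q(1/2-1/p)$.
\end{proof}

\section{Transference and necessary conditions}\label{sec:neg}

\subsection{The transference principle}
We pass to a limit far from the origin, in the spirit of de Leeuw \cite{dL} and of Kenig, Stanton and Tomas \cite{KST}.

Fix $\omega_0\in S$ and write $z=z_1\omega_0+z'$ with $z'\perp\omega_0$. Let $w_0$ be the Dunkl weight of the roots orthogonal to $\omega_0$, and let $\Delta'$ be their Dunkl Laplacian on $\omega_0^\perp$. The density of $w$ is $w_0v$, where $v$ is homogeneous, and is smooth and positive near $\omega_0$. Define a unitary map $\mathcal U_t:L^2(w_0\,dz)\to L^2(w)$ by
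\[
\mathcal U_tf(x)=v(x)^{-1/2}f(x-t\omega_0).
\]
We write $A_t\rightsquigarrow A$ if $\mathcal U_t^{-1}A_t\mathcal U_tf\to Af$ in $L^2$ as $t\to\infty$, for every $f\in C_c^\infty(\R^n)$. For uniformly bounded operators this is strong convergence, so it is preserved by products.

The quotient $v(z+t\omega_0)/v(t\omega_0)$ tends to $1$ in $C^\infty$ on compact sets. By Fatou's lemma, if $T\rightsquigarrow A$, then $A$ inherits every $L^p$ bound and every weak type $(1,1)$ bound of $T$.

In our coordinates,
\[
\mathfrak L=\partial_\rho^2+\frac{D-1}\rho\partial_\rho+b^2\Bigl(\Delta_k-\partial_\rho^2-\frac{N-1}\rho\partial_\rho\Bigr).
\]
The roots not orthogonal to $\omega_0$ contribute $O(1/t)$ in $L^2$ to $\mathfrak L\,\mathcal U_tf$. Hence $\mathfrak L\rightsquigarrow\mathfrak L_0:=\partial_{z_1}^2+b^2\Delta'$. Since $C_c^\infty$ is a core for $\mathfrak L_0$, this implies strong resolvent convergence. By \cite[Theorems~VIII.20 and~VIII.25]{RS},
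\begin{equation}\label{eq:radlim}
F(\PP)\rightsquigarrow F(\sqrt{-\mathfrak L_0})\qquad\text{for every bounded continuous }F.
\end{equation}

If $\omega_0$ lies on no reflecting hyperplane, then $w_0=1$. In that case we identify Euclidean multiplier operators with their symbols in $\zeta=(\zeta_1,\zeta')$. For $\zeta'\ne0$, write $\zeta_1+ib\|\zeta'\|=re^{i\theta}$ with $0<\theta<\pi$, and set
\[
\Theta(\zeta)=r^b\Bigl(\cos(b\theta)\,\omega_0+\sin(b\theta)\frac{\zeta'}{\|\zeta'\|}\Bigr).
\]

\begin{proposition}\label{prop:transfer}
Suppose that $\omega_0$ lies on no reflecting hyperplane. Then $T_m\rightsquigarrow m\circ\Theta$ for every bounded continuous $m$ on $\R^n\setminus\{0\}$.
\end{proposition}

\begin{proof}
Let $\mathcal T=-i(\rho\partial_\rho+D/2)$, which is multiplication by $\tau$ on the Mellin side. Direct computation gives $\mathcal T/t\rightsquigarrow\zeta_1$ and $\mu^2/t^2\rightsquigarrow\|\zeta'\|^2$. As in \eqref{eq:radlim}, and by the Stone--Weierstrass theorem,
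\[
F(\mathcal T/t,\mu/t)\rightsquigarrow F(\zeta_1,\|\zeta'\|)
\]
for continuous $F$ vanishing at infinity. The same limit holds for $F_t(\mathcal T/t,\mu/t)$ if the $F_t$ are uniformly bounded and converge to a continuous $F$ locally uniformly on $\R\times(0,\infty)$. To see this, insert a cutoff $\chi\in C_c(\R\times(0,\infty))$. The remainder is controlled by the limit of $\|(1-\chi)(\mathcal T/t,\mu/t)\mathcal U_tf\|_2$, which tends to zero as $\chi$ increases to $1$.

Let $e$ be the $j$-th coordinate vector. Clearly $\omega_j\rightsquigarrow\langle e,\omega_0\rangle$. Off the hyperplanes, $[\mu^2,\omega_j]$ equals $-2\langle\nabla_S\omega_j,\nabla_S\rangle$ plus multiplication and reflection terms with locally bounded coefficients. So \eqref{eq:pm} gives
\[
i(\omega_j^+-\omega_j^-)\mu/t\rightsquigarrow\langle e,\zeta'\rangle .
\]
Also $\mu/t\rightsquigarrow\|\zeta'\|$, as one sees by writing $s=\frac{s}{1+s^2}(1+s^2)$. The operators $\omega_j^\pm$ are bounded, and the multiplier $\|\zeta'\|$ maps $C_c^\infty$ onto a dense subspace of $L^2$. Therefore
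\[
i(\omega_j^+-\omega_j^-)\rightsquigarrow\langle e,\zeta'\rangle/\|\zeta'\| .
\]

The Mellin form of $\F$ gives
\[
T_{\eta_j}=\sum_\pm\omega_j^\pm\,e^{i\Omega(\mathcal T,\mu)-i\Omega(\mathcal T,\mu\pm1)},
\]
where the term with the minus sign is absent on $\mathcal H_0$. By \eqref{eq:phase}, the two exponentials converge to $e^{\pm ib\theta}$. Thus
\begin{equation}\label{eq:rieszlim}
T_{\eta_j}\rightsquigarrow\cos(b\theta)\langle e,\omega_0\rangle+\sin(b\theta)\frac{\langle e,\zeta'\rangle}{\|\zeta'\|}.
\end{equation}
Together with \eqref{eq:radlim}, this proves the proposition for products of a continuous radial function and a polynomial in $\eta$. Uniform approximation extends it to $C_c(\R^n\setminus\{0\})$. A radial cutoff, used as above, gives the general case.
\end{proof}

\subsection{Sharpness and endpoint results}

\begin{proof}[Proof of the sharpness in Theorem~\ref{thm:mult}]
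By duality we may assume $p<2$. For $A\ge1$, the multiplier $m=e^{-(1+iA)r^2}$ satisfies $\|m\|_{(s)}\lesssim A^s$. The operator $T_m$ maps $e^{-\rho^2/4}$ to
\[
(2+iA)^{-D/2}\exp\Bigl(-\frac{\rho^2}{4(2+iA)}\Bigr),
\]
whose $L^p$ norm is comparable to $A^{D(1/p-1/2)}$.

Next choose $\omega_0$ attaining the maximum in the definition of $N_*$. The same Gaussian calculation applies to $\mathfrak L_0$, with $D$ replaced by $N_*$ and $\rho^2$ by $z_1^2+\|z'\|^2/b^2$. By \eqref{eq:radlim}, we also have $\|T_m\|_{p\to p}\gtrsim A^{N_*(1/p-1/2)}$. So \eqref{eq:main} forces $s\ge Q(1/p-1/2)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:end}\textup{(ii)} and~\ref{thm:trans}\textup{(i)}]
Here $\sin(b\pi)\ne0$. Suppose that $T_{\eta_j}$ is of weak type $(1,1)$, and choose $\omega_0\ne\pm e$ off the hyperplanes. Then the symbol \eqref{eq:rieszlim} is a Euclidean multiplier of weak type $(1,1)$. The weak type norm is invariant under $\zeta'\mapsto\epsilon\zeta'$, and it does not increase under bounded almost everywhere limits. As $\epsilon\to0$, the limit is
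\[
\langle e,\omega_0\rangle\bigl(\one_{\{\zeta_1>0\}}+\cos(b\pi)\one_{\{\zeta_1<0\}}\bigr)+\sin(b\pi)\one_{\{\zeta_1<0\}}\frac{\langle e,\zeta'\rangle}{\|\zeta'\|}.
\]
The first term is of weak type $(1,1)$, so the second one is as well.

Apply the second term to $f_1(z_1)f_2(z')$, where $f_1$ and $f_2$ are test functions with integral $1$. The result has modulus at least $c|z_1|^{-1}\|z'\|^{1-n}$ when $|z_1|$ and $\|z'\|$ are large and $z'$ lies in a suitable open cone. Its distribution function is thus at least $ct^{-1}\log(1/t)$ for small $t$. This is a contradiction.

Now let $m$ be bounded and continuous on $\R^n\setminus\{0\}$, and suppose that $T_m$ is bounded on $L^1$. Then $m\circ\Theta$ is the Fourier transform of a finite measure, so it extends continuously to $\R^n$. Letting $\zeta'\to0$ with $\zeta_1=-r$, we find that
\begin{equation}\label{eq:circle}
m\bigl(r^b(\cos(b\pi)\omega_0+\sin(b\pi)e')\bigr)\ \text{ does not depend on the unit vector }e'\perp\omega_0.
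\end{equation}
By continuity this holds for every $\omega_0\in S$. If $n\ge3$, any two sufficiently close points of $S$ lie on one of these small spheres. So $m$ is radial.

Finally, let $n\ge2$ and $y\neq0$, and suppose that $\tau_y$ is bounded on $L^1$ or on $L^\infty$. The operator $\psi(\PP/\lambda)$ is bounded on both spaces. Hence $\psi(r/\lambda)B(y,\cdot)$ or its conjugate is an $L^1$ multiplier for every $\lambda>0$, and $B(y,\cdot)$ satisfies \eqref{eq:circle}.

The function $\Pi_1(y/\|y\|,\cdot)$ is a nonzero linear form. Choose a unit vector $e'$ on which it does not vanish, and choose $\omega_0\perp e'$. By \eqref{eq:B}, the two values in \eqref{eq:circle} corresponding to $\pm e'$ differ by $cr^b+o(r^b)$ as $r\to0$, with $c\ne0$. This is a contradiction.
\end{proof}

\section{Boundedness of generalized translations}\label{sec:trans}

In this section we assume \eqref{eq:range}. It says that
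\[
\beta:=D/2-\min\{N-1,N_*\}>N_*/2 .
\]

\begin{lemma}\label{lem:Bdecay}
We have $|B(x,\xi)|\lesssim(1+\rho r)^{-\beta}$. Moreover, uniformly for $y\in S$,
\begin{align*}
\|\psi(r)B(y,\lambda^b\xi)\|_{C^K}&\lesssim\lambda^{K+N}&&(\lambda\ge1),\\
\|\psi(r)(B(y,\lambda^b\xi)-1)\|_{C^K}&\lesssim\lambda^{\min\{b,2\}}&&(\lambda\le1).
\end{align*}
\end{lemma}

\begin{proof}
The kernel $B$ is an average of a Bessel--Gegenbauer series with respect to R\"osler's probability measure. Taira and Tamori \cite[Theorem~1.4(ii)]{TT} bound that series by $C(1+\rho r)^{(2-b)\kappa}$, and $(2-b)\kappa=N-1-D/2$. On the other hand, $2|\Pi_\ell(\omega,\eta)|\le\Pi_\ell(\omega,\omega)+\Pi_\ell(\eta,\eta)$. So \eqref{eq:B}, \eqref{eq:chr} and \eqref{eq:J} give the bound $C(1+\rho r)^{N_*-D/2}$. This proves the first assertion.

By \eqref{eq:chr} and Bernstein's inequality, the derivatives of $\Pi_\ell(y,\cdot)$ of order $j$ are $O((1+\ell)^{N-1+j})$. The relation $2J_\nu'=J_{\nu-1}-J_{\nu+1}$ shows that $J_\nu^{(j)}(t)=O(1)$ for $t\ge1/2$, and that $J_\nu^{(j)}(t)=O(2^{-\nu})$ for $\nu\ge3t+j$. Termwise differentiation of \eqref{eq:B} gives the estimate for $\lambda\ge1$. For $\lambda\le1$, insert the power series of $J_\nu$. Every term other than the constant $1$ contains a factor $(\lambda r)^2$ or $(\lambda r)^b$.
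\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}\textup{(ii)}]
By Lemma~\ref{lem:Bdecay}, the translations are uniformly bounded on $L^2$. We estimate the adjoint $\tau_y^*$, whose multiplier is $\overline{B(y,\cdot)}$. Since the operators $\phi(\PP/\lambda)$ are uniformly bounded on every $L^p$, we may assume that $\F f$ has compact support. Then
\begin{equation}\label{eq:sym}
\tau_y^*f(x)=c\int\overline{B(x,\xi)B(y,\xi)}\,\F f(\xi)\,r^{D-1}dr\,d\sigma(\eta)=\tau_x^*f(y).
\end{equation}
By dilation, it suffices to treat $\|y\|=1$.

\emph{Step 1: decomposition.} Write $\tau_y^*=\sum_{\lambda\ge1}S_\lambda$. Here $S_1$ has multiplier $\phi(r)\overline{B(y,\cdot)}$, and for $\lambda\ge2$ the multiplier of $S_\lambda$ is $\psi(r/\lambda)\overline{B(y,\cdot)}$. For $\lambda\ge2$, rescale this multiplier and apply \eqref{eq:dec}. By Lemma~\ref{lem:Bdecay}, the coefficients satisfy
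\[
c_{\lambda,L}\lesssim\min\{\lambda^{-\beta},\lambda^{K+N}L^{-K}\}.
\]
Use the first bound for $L\le\lambda^{1+\varepsilon}$, and the second bound, with $K$ large, otherwise. Since $\beta>N_*/2$, there are $\varepsilon>0$ and $\varepsilon_0>0$ such that
\begin{equation}\label{eq:sum}
\sum_Lc_{\lambda,L}L^{N_*/2+2\varepsilon}(1+L/\lambda)^{Q/2}\lesssim\lambda^{-\varepsilon_0}.
\end{equation}

\emph{Step 2: away from the origin.} Fix $p$ with $\max\{2,N_*/\varepsilon_0\}<p<\infty$. Proposition~\ref{prop:Lp} and \eqref{eq:sum} give
\begin{equation}\label{eq:S}
\|\one_{\{\rho\ge1/2\}}S_\lambda f\|_p\lesssim\lambda^{-\varepsilon_0}\|f\|_p,\qquad\|S_\lambda f\|_p\lesssim\lambda^{Q/2}\|f\|_p .
\end{equation}
For $\lambda=1$ these bounds follow from Theorem~\ref{thm:mult} and Lemma~\ref{lem:Bdecay}. Summing over $\lambda$, we obtain $\|\one_{\{\rho\ge1/2\}}\tau_y^*f\|_p\lesssim\|f\|_p$.

\emph{Step 3: near the origin.} Let $\|z\|\ge1$, and apply \eqref{eq:bern} to $S_\lambda f$ at the point $z$. By \eqref{eq:vol}, we have $w(E_1)\gtrsim\lambda^{-N_*}\|z\|^{D-N_*}$. For $R\le\lambda/10$ we use the first estimate in \eqref{eq:S}, and for larger $R$ we use the second. This gives
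\[
|S_\lambda f(z)|\lesssim\lambda^{N_*/p-\varepsilon_0}\|z\|^{(N_*-D)/p}\|f\|_p .
\]
Sum over $\lambda$ and undo the normalization $\|y\|=1$. The result is
\[
|\tau_x^*f(z)|^p\lesssim\|x\|^{-N_*}\|z\|^{N_*-D}\|f\|_p^p\qquad\text{whenever }0<\|x\|\le\|z\|.
\]
Now take $z=y$ with $\|y\|=1$, and use \eqref{eq:sym}. Since $D>N_*$,
\[
\int_{\|x\|\le1}|\tau_y^*f(x)|^p\,dw(x)\lesssim\|f\|_p^p\int_0^1\rho^{D-N_*-1}\,d\rho\lesssim\|f\|_p^p .
\]
Thus $\tau_y^*$ is uniformly bounded on $L^p$ for all large finite $p$. Interpolation with $L^2$ and duality give the assertion for $\tau_y$ and $1<p\le2$.

\emph{Step 4: the case $b\in\N$.} Case (C) of Proposition~\ref{prop:point} and \eqref{eq:sum} give
\[
|S_\lambda f(z)|\lesssim\lambda^{-\varepsilon_0}\|f\|_\infty,\qquad\lambda\ge2,\quad\|z\|\ge1 .
\]
The multiplier of $S_1-\phi(\PP)$ is $\sum_{\lambda\le1}\psi(r/\lambda)(\overline{B(y,\cdot)}-1)$. By Lemma~\ref{lem:Bdecay}, \eqref{eq:dec} and case (C), its terms have $L^\infty$ operator norms $O(\lambda^{\min\{b,2\}})$. So $S_1$ is bounded on $L^\infty$.

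By dilation, it follows that $|\tau_y^*f(z)|\lesssim\|f\|_\infty$ whenever $\|z\|\ge\|y\|$. The symmetry \eqref{eq:sym} removes this restriction. Finally, \eqref{eq:B} gives $\overline{B(y,\xi)}=B((-1)^by,\xi)$, so $\tau_y^*=\tau_{(-1)^by}$. The translations are therefore uniformly bounded on $L^\infty$ and, by duality, on $L^1$. Interpolation completes the proof.
\end{proof}

\end{document}
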